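\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{expl}[theo]{Example}
\newtheorem{defn}[theo]{Definition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Scal}{\mathcal{S}}

\begin{document}

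\title{The largest multiplicity in the nilpotent cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We bound the multiplicities of all irreducible components of the nilpotent cone in the Hitchin system and show that the moduli space of bundles is the only component of largest multiplicity. We also obtain bounds for every fiber of a Mukai system, which determine the multiplicities when the underlying curve has log canonical threshold at least $1/2$.
\end{abstract}

\maketitle

\section{Introduction}
Let $C$ be a smooth projective curve of genus $g\geq 2$ and let $G$ be $\GL_n$ or a simple group. We denote by $M$ the moduli space of stable $G$-Higgs bundles $(\Ecal,\phi)$ on $C$ of a fixed topological type whose only automorphisms are central. It is a smooth symplectic variety of dimension $2\ell$, say. Evaluating invariant polynomials on $\phi$ gives the \emph{Hitchin system} \cite{Hi87}
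\[ h\colon M\longrightarrow A=\bigoplus_j A_j\cong\C^\ell . \]
Here $A_j$ is the summand on which scaling $\phi$ acts with weight $j$. For $\GL_n$ one has $A_j=H^0(C,\omega_C^j)$ with $1\leq j\leq n$. The scheme $N=h^{-1}(0)$ is the \emph{nilpotent cone}. Its irreducible components are Lagrangian, and most of them are far from reduced.

Finding their multiplicities is an open problem, see the introduction of \cite{BF}. The answer is known in rank two \cite[Proposition 6]{Hi19}. Hausel and Hitchin found it for the components that contain a very stable Higgs bundle \cite{HH}. Among these is the moduli space $N_0=\{\phi=0\}$ of stable vector bundles, for which
\begin{equation}\label{N0}
\mult_N N_0=2^{3g-3}\,3^{5g-5}\cdots n^{(2n-1)(g-1)},
\end{equation}
a number that first appeared in \cite{BNR}. From rank three on there are also \emph{wobbly} components, to which their formula does not apply, see \cite{HH,MZ}. Rayan recently computed the multiplicities of the components of constant Jordan type $(n-1,1)$, as well as the greatest common divisor of all multiplicities \cite{Ra}. Bai and Fang showed that no component is reduced if rank and degree are coprime \cite{BF}. To our knowledge, the results that apply to an arbitrary component have so far only bounded its multiplicity from below.

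In this note, we prove a sharp bound from above. Let $Z$ be an irreducible component of $N$ and let $z\in Z$ be a general point. Write $\rho_j$ for the rank at $z$ of the differential of $M\to\bigoplus_{i\geq j}A_i$ and set
\begin{equation}\label{cj}
c_j=\dim A_j-(\rho_j-\rho_{j+1}),\qquad c=\sum_j c_j=\dim T_zN-\dim N .
\end{equation}
Note that $0\leq c_j\leq\dim A_j$.

\begin{theo}\label{Thm1}
Every irreducible component $Z$ of the nilpotent cone satisfies
\[ 2^{c}\ \leq\ \mult_N Z\ \leq\ \prod_j j^{\,c_j}\ \leq\ \prod_j j^{\,\dim A_j}. \]
Moreover, $\mult_NZ=\prod_j j^{\,\dim A_j}$ if and only if the Higgs field vanishes on $Z$. In particular, for $\GL_n$ every component other than $N_0$ has multiplicity strictly smaller than \eqref{N0}.
\end{theo}

The first inequality is elementary, and the content of the theorem is the second one together with the equality case. For $\GL_n$ they give $2^c\leq\mult_NZ\leq n^c$, so the multiplicity is controlled by a single tangent space. We do not obtain a closed formula for the wobbly components, and that problem remains open. However, the theorem yields their order of magnitude when the nilpotency order is bounded.

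\begin{cor}\label{Cor}
Let $G=\GL_n$, so that $\ell=n^2(g-1)+1$, and assume that $\phi^k=0$ on $Z$. Then
\[ k^{-\ell}\mult_NN_0\leq\mult_NZ\leq\mult_NN_0 . \]
For fixed $k$, it follows that $\log\mult_NZ=(g-1)\bigl(n^2\log n+O(n^2)\bigr)$, uniformly in $C$ and $Z$.
\end{cor}

The method does not need a $\C^*$-action, and our second result concerns compact Hyperk\"ahler varieties. Let $S$ be a projective K3 surface and $|L|$ a complete linear system whose general member is a smooth connected curve of genus $\ell\geq1$. Let $M_S(v)$ be a moduli space of stable sheaves of Mukai vector $v=(0,L,\chi)$, which we assume to be projective. The support map $f\colon M_S(v)\to|L|$ is the \emph{Mukai system} \cite{Beau,Mu}.

\begin{theo}\label{Thm2}
Let $D\in|L|$ be any curve and let $Z$ be an irreducible component of $N_D=f^{-1}(D)$. Set $c=\dim T_zN_D-\ell$ for a general point $z\in Z$.
\begin{enumerate}[\rm (i)]
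\item We have
\[ 2^c\leq\mult_{N_D}Z\leq\lct(S,D)^{-c}. \]
In particular, $\mult_{N_D}Z=2^c$ whenever $\lct(S,D)\geq 1/2$.
\item If $D=nC$ for a smooth connected curve $C$ of genus $g\geq2$, then $\mult_{N_D}Z$ is at most the number \eqref{N0}.
\end{enumerate}
\end{theo}

If $D=\sum n_iC_i$ has nodal support, then $\lct(S,D)=1/\max n_i$. So the formula in (i) covers all such curves with $n_i\leq2$. For a double curve of genus two, the multiplicities were computed by Hellmann \cite{He}. The upper bound in (i) is attained in every non-reduced fiber of an elliptic K3 surface.

In Section \ref{section systems} we describe a setting that covers both systems. In Section \ref{section sheets} we study how fast the smooth fibers approach $Z$. The symplectic form turns the velocity of a moving fiber into a holomorphic one-form, whose size is bounded by a cohomological norm. This gives a {\L}ojasiewicz inequality (Proposition \ref{Loj}), and the multiplicity is then bounded by comparing the degrees of two finite maps. We estimate the norm for the Hitchin system in Section \ref{section Hitchin}, which contains the proofs of Theorem \ref{Thm1} and Corollary \ref{Cor}. Theorem \ref{Thm2} is proved in Section \ref{section Mukai}.

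We work over $\C$. The multiplicity of a component is the length of the local ring of the fiber at its generic point. We write $\lesssim$ for an inequality up to a positive constant.

\section{The Hitchin system and the Mukai system}\label{section systems}
Let $X$ be a smooth quasi-projective variety of dimension $2\ell$ with an algebraic symplectic form $\sigma$, and fix a K\"ahler form $\kappa$ on $X$. We consider a morphism
\[ f=(f_1,\ldots,f_\ell)\colon X\longrightarrow\C^\ell \]
with the following two properties.
\begin{enumerate}[\rm (a)]
\item Over a dense Zariski open subset $B^\circ\subset\C^\ell$, the morphism $f$ is smooth and proper with Lagrangian fibers.
\item The irreducible components of $f^{-1}(0)$ are Lagrangian.
\end{enumerate}

\begin{expl}
For the Hitchin system, (a) holds over the locus of smooth spectral or cameral curves, see \cite{BNR,Hi87} and \cite[\S4]{DP}. Property (b) is proved in \cite{La} for $\GL_n$ and in \cite{Gi} in general. For the Mukai system, we take $X$ to be the preimage of an affine chart of $|L|$ centered at $D$. Then (a) is classical \cite{Beau} and (b) is a theorem of Matsushita \cite{Ma}.
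\end{expl}

Fix positive integers $w_1,\ldots,w_\ell$, called \emph{weights}. For $a\in\C^\ell$ and $t\in\C$ we set
\[ t\cdot a=(t^{w_1}a_1,\ldots,t^{w_\ell}a_\ell)\quad\text{and}\quad |a|_w=\max_i|a_i|^{1/w_i}. \]
We do not assume that this action lifts to $X$. If $a$ is general, then $t\cdot a\in B^\circ$ for all small $t\neq0$. On the fiber $F_t=f^{-1}(t\cdot a)$ we define
\[ \omega_t=\sigma(\tilde v,\ \cdot\ )|_{F_t}\in H^0(F_t,\Omega^1_{F_t}), \]
where $\tilde v$ is a local lift of the vector $\frac{d}{dt}(t\cdot a)$. The lift does not matter, because $F_t$ is Lagrangian. Let
\[ \|\omega_t\|^2=\int_{F_t}\sqrt{-1}\,\omega_t\wedge\overline{\omega}_t\wedge\kappa^{\ell-1}. \]
The integrand is pointwise non-negative. As $\omega_t$ is closed, the integral depends only on the cohomology class of $\kappa|_{F_t}$.

\begin{defn}
A rational number $\beta>0$ is \emph{admissible} if for general $a$ there is a $\delta>0$ such that
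\begin{equation}\label{admissible}
\int_{0<|t|<\delta}|t|^{-2b}\,\|\omega_t\|^2\,d\lambda(t)<\infty\quad\text{for all }0<b<\beta,
\end{equation}
where $\lambda$ is the Lebesgue measure on $\C$.
\end{defn}

For instance, $\beta=1$ is admissible if $\|\omega_t\|$ stays bounded as $t\to0$.

\section{Smooth fibers near a Lagrangian component}\label{section sheets}
We keep the setting of Section \ref{section systems}. Let $Z$ be an irreducible component of $f^{-1}(0)$ and let $m$ be its multiplicity. Fix a point $z\in Z$ at which $f^{-1}(0)_{\rm red}$ is smooth. Choose holomorphic coordinates $(q,p)=(q_1,\ldots,q_\ell,p_1,\ldots,p_\ell)$ centered at $z$ in which
\[ f^{-1}(0)_{\rm red}=Z=\{p=0\}. \]

\subsection{The multiplicity as a degree}
The point $z$ is an isolated zero of $(q,f)$. Hence there are a relatively compact neighborhood $U$ of $z$ in the coordinate chart and polydiscs $\Delta,B\subset\C^\ell$ around the origin such that
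\[ \Pi=(q,f)\colon U\longrightarrow\Delta\times B \]
is finite and surjective. It is flat, as both sides are smooth of the same dimension. Its restriction $f^{-1}(0)\cap U\to\Delta$ is an isomorphism on reduced spaces. Therefore $\deg\Pi=m$. Writing $R=\C\{p_1,\ldots,p_\ell\}$ for the local ring of the slice $T=\{q=0\}$ at $z$, we find
\[ m=\dim_\C R/(f_1,\ldots,f_\ell). \]

\begin{lem}\label{lower}
We have $m\geq\prod_i\ord_z(f_i|_T)$ and $m\geq2^c$, where $c=\ell-\rk df(z)$.
\end{lem}
\begin{proof}
The first inequality is \cite[Corollary 12.4]{Fu}. For the second, replace the $f_i$ by linear combinations such that $c$ of them have zero differential at $z$, and apply the first.
\end{proof}

\begin{lem}\label{comparison}
Let $u_1,\ldots,u_\ell$ be coordinates on $T$ centered at $z$. Assume that $|u_i|\lesssim|f|_w^{\,b_i}$ near $z$ for some rational numbers $b_i>0$. Then $m\leq\prod_i w_i/b_i$.
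\end{lem}
\begin{proof}
Choose an integer $d>0$ such that all $d/w_i$ and $d/b_i$ are integers. Consider the parameter ideals
\[ I=(u_1^{d/b_1},\ldots,u_\ell^{d/b_\ell})\quad\text{and}\quad J=(f_1^{d/w_1},\ldots,f_\ell^{d/w_\ell}) \]
of $R$. Their Samuel multiplicities are the degrees of the finite map germs given by these generators, so
\[ e(I)=\frac{d^\ell}{\prod_i b_i}\quad\text{and}\quad e(J)=\frac{m\,d^\ell}{\prod_i w_i}. \]
By assumption, $|u_i^{d/b_i}|\lesssim\max_j|f_j^{d/w_j}|$. Such an estimate implies that $u_i^{d/b_i}$ lies in the integral closure $\overline J$, see \cite{LT}. An ideal and its integral closure have the same multiplicity \cite[Chapter 11]{HS}. Thus $e(J)=e(\overline J)\leq e(I)$.
\end{proof}

\subsection{Sheets}
Fix a general $a\in\C^\ell$ and a small disc $E\subset\C$ around the origin. The reduced space
\[ Y_a=\{(x,t)\in U\times E\ |\ f(x)=t\cdot a\} \]
is finite over $\Delta\times E$. Outside a nowhere dense analytic subset, it is an unramified covering of degree at most $m$. The components of this subset other than $\Delta\times\{0\}$ meet $\Delta\times\{0\}$ in a nowhere dense set. Hence every point of a dense open subset of $\Delta$ lies in a ball $\Delta_0$ such that $Y_a$ is unramified over $\Delta_0\times\{0<|t|<\varepsilon\}$ for some $\varepsilon>0$.

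Set $r=m!$. The substitution $t=\tau^r$ trivializes this covering. Its sections are bounded holomorphic maps, so they extend across $\tau=0$. We obtain holomorphic maps
\[ x(q,\tau)=(q,p(q,\tau))\quad\text{with}\quad f(x(q,\tau))=\tau^r\cdot a, \]
which we call \emph{sheets}. We have $p(q,0)=0$, and $p$ is not identically zero because $a\neq0$. Thus
\begin{equation}\label{expansion}
p(q,\tau)=\tau^k\eta(q)+O(\tau^{k+1})
\end{equation}
with $k\geq1$ and $\eta\not\equiv0$. We call $k/r$ the \emph{order} of the sheet. The next lemma shows that an estimate on sheets extends to a full neighborhood of $z$.

\begin{lem}\label{spread}
Let $u$ be a holomorphic function on $U$ and let $b>0$. Assume that for general $a$ every sheet satisfies $u(x(q,\tau))=O(|\tau|^{rb})$. Then $|u|\lesssim|f|_w^{\,b}$ near $z$.
\end{lem}
\begin{proof}
Let $y^m+P_1y^{m-1}+\ldots+P_m$ be the characteristic polynomial of multiplication by $u$ on the vector bundle $\Pi_*\Ocal_U$. Its roots at a point of $\Delta\times B$ are the values of $u$ on the fiber of $\Pi$. Write
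\[ P_i(q,t\cdot a)=\sum_{d\geq0}t^dP_{i,d}(q,a), \]
where $P_{i,d}$ is holomorphic in $q$ and a weighted homogeneous polynomial of degree $d$ in $a$. By assumption, the left hand side is $O(|t|^{ib})$ for a dense set of pairs $(q,a)$. Consequently $P_{i,d}=0$ for $d<ib$. So $P_i$ lies in the ideal generated by the monomials in $a$ of weighted degree at least $ib$, and $|P_i(q,a)|\lesssim|a|_w^{\,ib}$ near the origin. Every root of the polynomial has absolute value at most $2\max_i|P_i|^{1/i}$, which gives the claim.
\end{proof}

\subsection{A \texorpdfstring{{\L}ojasiewicz}{Lojasiewicz} inequality}
We now use the symplectic form.

\begin{prop}\label{Loj}
If $\beta$ is admissible, then for general $a$ every sheet has order at least $\beta$. Consequently, $|p|\lesssim|f|_w^{\,\beta}$ near $z$.
\end{prop}
\begin{proof}
Consider a sheet as in \eqref{expansion}. For $\tau\neq0$ and $t=\tau^r$, the map $x_\tau=x(\,\cdot\,,\tau)$ embeds $\Delta_0$ as an open subset of $F_t$. The vector $\partial_\tau x$ is a lift of $r\tau^{r-1}\frac{d}{dt}(t\cdot a)$. Therefore
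\[ r\tau^{r-1}\,x_\tau^*\omega_t=\sum_i\sigma(\partial_\tau x,\partial_{q_i}x)\,dq_i . \]
From \eqref{expansion} we have
\[ \partial_\tau x=k\tau^{k-1}\Big(\sum_j\eta_j\,\partial_{p_j}+O(\tau)\Big)\quad\text{and}\quad\partial_{q_i}x=\partial_{q_i}+O(\tau). \]
This gives
\begin{equation}\label{leading}
x_\tau^*\omega_t=\frac kr\,\tau^{k-r}\big(\alpha+O(\tau)\big),\quad\text{where}\quad\alpha=\sigma\Big(\sum_j\eta_j\,\partial_{p_j},\ \cdot\ \Big)\Big|_Z .
\end{equation}
Since $Z$ is Lagrangian, $\sigma$ identifies its normal bundle with its cotangent bundle. Hence $\alpha\not\equiv0$.

Let $\Delta_1$ be a relatively compact ball in $\Delta_0$. On $\Delta_1$ the error term in \eqref{leading} is uniform, and $x_\tau^*\kappa$ converges uniformly to the K\"ahler form $\kappa|_Z$. Integrating over $x_\tau(\Delta_1)$ instead of $F_t$, we obtain
\[ \liminf_{\tau\to0}\ |\tau|^{2(r-k)}\|\omega_t\|^2\ \geq\ \frac{k^2}{r^2}\int_{\Delta_1}\sqrt{-1}\,\alpha\wedge\overline\alpha\wedge(\kappa|_Z)^{\ell-1}>0 . \]
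So $\|\omega_t\|^2\gtrsim|t|^{2k/r-2}$ for all small $t\neq0$. The integral \eqref{admissible} can then be finite only if $k/r>b$. As this holds for all $b<\beta$, we conclude that $k/r\geq\beta$. The last assertion follows by applying Lemma \ref{spread} to $p_1,\ldots,p_\ell$.
\end{proof}

\begin{cor}\label{bound}
Let $\beta$ be admissible and let $\Lambda\subset\{1,\ldots,\ell\}$ be such that the differentials $df_i(z)$ with $i\in\Lambda$ are linearly independent. Then
\[ m\leq\prod_{i\notin\Lambda}\frac{w_i}{\beta}. \]
\end{cor}
\begin{proof}
The differentials $df_i(z)$ vanish on $T_zZ$, so those with $i\in\Lambda$ remain independent on $T$. Choose coordinates $u_1,\ldots,u_\ell$ on $T$ centered at $z$ with $u_i=f_i|_T$ for $i\in\Lambda$. For $i\in\Lambda$ we have $|u_i|\leq|f|_w^{\,w_i}$ by definition. For $i\notin\Lambda$ we have $|u_i|\lesssim|p|\lesssim|f|_w^{\,\beta}$ by Proposition \ref{Loj}. Now apply Lemma \ref{comparison}.
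\end{proof}

\section{Proof of Theorem \ref{Thm1}}\label{section Hitchin}
In this section, $X=M$ and $f=h$. We choose linear coordinates on each $A_j$ and give them the weight $j$. Then $h$ is equivariant for the action $t\cdot(\Ecal,\phi)=(\Ecal,t\phi)$, and $t^*\sigma=t\sigma$. Let $\xi$ be the vector field generating this action and set $\theta=\sigma(\xi,\,\cdot\,)$. We have
\begin{equation}\label{theta}
t^*\theta=t\,\theta\quad\text{and}\quad\theta(\xi)=0 .
\end{equation}
We use the notation of Section \ref{section sheets} with a general point $z\in Z$.

\begin{lem}\label{Hitchin admissible}
The number $\beta=1$ is admissible.
\end{lem}
\begin{proof}
The vector field $\xi$ lifts $t\frac{d}{dt}(t\cdot a)$, so $\omega_t=t^{-1}\theta|_{F_t}$. Pulling back along the isomorphism $t\colon F_1\to F_t$ and using \eqref{theta}, we find
\[ \|\omega_t\|^2=\int_{F_1}\sqrt{-1}\,\omega_1\wedge\overline\omega_1\wedge(t^*\kappa)^{\ell-1}. \]
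As $\C^*$ is connected, $t^*\kappa$ is cohomologous to $\kappa$. Hence $\|\omega_t\|$ is constant.
\end{proof}

\begin{proof}[Proof of the inequalities]
We build the set $\Lambda$ of Corollary \ref{bound} starting from the highest weight. At weight $j$, we can add $\rho_j-\rho_{j+1}$ coordinates of $A_j$ while keeping the differentials at $z$ independent. By \eqref{cj}, exactly $c_j$ coordinates of weight $j$ are left out. Corollary \ref{bound} and Lemma \ref{Hitchin admissible} give $m\leq\prod_jj^{\,c_j}$. The lower bound is Lemma \ref{lower}.
\end{proof}

It remains to decide when $m=\prod_iw_i$. The component $Z$ is $\C^*$-invariant, and we distinguish two cases.

\subsection{Components that are not pointwise fixed}
Here one normal coordinate vanishes faster than Proposition \ref{Loj} predicts.

\begin{prop}\label{moving}
If $\C^*$ acts non-trivially on $Z$, then $m<\prod_iw_i$.
\end{prop}
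\begin{proof}
Write $\theta_j(q)$ for the value of $\theta(\partial_{p_j})$ at $(q,0)$ and consider the function
\[ u=\sum_j\theta_j(q)\,p_j . \]
As $z$ is general, $\xi(z)\neq0$ and thus $\theta(z)\neq0$. Moreover, $\theta(z)$ vanishes on $T_zZ$, since $\xi$ is tangent to the Lagrangian $Z$. Hence $u|_T$ is a non-zero linear form.

We claim that $u(x(q,\tau))=O(\tau^{r+1})$ on every sheet. By Proposition \ref{Loj} we have $k\geq r$ in \eqref{expansion}, and the claim is clear if $k>r$. Assume that $k=r$. For $\tau\neq0$ define
\[ \Phi(q,\tau)=\tau^{-r}\cdot x(q,\tau)\in F_1 . \]
The closure of $\{(t\cdot y,t,y)\ |\ t\in\C^*,\ y\in F_1\}$ in $M\times\C\times F_1$ is algebraic. Its pullback along $(q,\tau)\mapsto(x(q,\tau),\tau^r)$ is an analytic set that agrees with the graph of $\Phi$ over $\tau\neq0$. Thus $\Phi$ is a meromorphic map to the projective variety $F_1$. Such a map is holomorphic outside a set of codimension two, and so near a general point of $\{\tau=0\}$.

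By \eqref{theta}, we have $x^*\theta=\tau^r\,\Phi^*\theta$. Near such a point this gives
\[ \theta(\partial_\tau x)=\tau^r\,\theta(\partial_\tau\Phi)=O(\tau^r). \]
On the other hand, \eqref{expansion} gives
\[ \theta(\partial_\tau x)=r\tau^{r-1}\sum_j\theta_j(q)\,\eta_j(q)+O(\tau^r). \]
Hence $\sum_j\theta_j\eta_j$ vanishes identically. This sum is the coefficient of $\tau^r$ in $u(x(q,\tau))$, and the claim follows.

Lemma \ref{spread} now yields $|u|\lesssim|h|_w^{\,1+1/r}$. Complete $u|_T$ to linear coordinates on $T$. By Proposition \ref{Loj}, Lemma \ref{comparison} applies with $b_1=1+1/r$ and $b_i=1$ for $i>1$. We obtain $m\leq\frac{r}{r+1}\prod_iw_i$.
\end{proof}

\subsection{Components that are pointwise fixed}
This case is standard, compare \cite{HH}. We include the argument to cover all groups at once.

\begin{prop}\label{fixed}
The action on $Z$ is trivial if and only if the Higgs field vanishes on $Z$. In this case, $m=\prod_iw_i$.
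\end{prop}
\begin{proof}
A Higgs bundle with $\phi=0$ is fixed. Conversely, assume that $Z$ is pointwise fixed. The form $\sigma$ pairs the weight spaces of $T_zM$ of weights $i$ and $1-i$. So the weights are $0$ and $1$, each with multiplicity $\ell$. Linearizing the action at $z$, we can choose the coordinates such that $t\cdot(q,p)=(q,tp)$ for $0<|t|\leq1$. Then $f_i|_T$ is a homogeneous polynomial of degree $w_i$, and $m=\prod_iw_i$ by B\'ezout's theorem.

The Higgs bundles $(\Ecal,\phi)$ with $\Ecal$ stable are dense in $M$, see \cite[\S1.1.1 and Proposition 2.1.2]{BD} or \cite[Theorem II.6]{Fa}. If $(q,p)$ is such a point, then
\[ (q,0)=\lim_{t\to0}(\Ecal,t\phi)=(\Ecal,0), \]
because the moduli space of semistable Higgs bundles is separated. So the Higgs field vanishes on a dense subset of $Z$, and hence on $Z$.
\end{proof}

Propositions \ref{moving} and \ref{fixed} complete the proof of Theorem \ref{Thm1}.

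\begin{proof}[Proof of Corollary \ref{Cor}]
The upper bound is Theorem \ref{Thm1}. For the lower bound we estimate orders of vanishing, as is done for the top coefficient in \cite{BF}. After shrinking $T$, there is a universal Higgs bundle on $T\times C$. Choose Hermitian metrics on it and on $\omega_C$. Since $\phi^k$ vanishes on $\{z\}\times C$, we have $|\phi^k|\lesssim|p|$ uniformly on $C$. The eigenvalues of $\phi$ are therefore $O(|p|^{1/k})$. So every coordinate of weight $j$ vanishes on $T$ to order at least $j/k$, and Lemma \ref{lower} gives
\[ m\geq\prod_j(j/k)^{\dim A_j}=k^{-\ell}\mult_NN_0 . \]
Finally, $\sum_{j\leq n}(2j-1)\log j=n^2\log n+O(n^2)$.
\end{proof}

\begin{rem}
The upper bound extends to the smooth integrable systems of weight $s$ of \cite{MZ}, where $t^*\sigma=t^s\sigma$. The proof of Lemma \ref{Hitchin admissible} then gives $\|\omega_t\|=|t|^{s-1}\|\omega_1\|$, so $\beta=s$ is admissible. Every component of the central fiber thus has multiplicity at most $\prod_i(w_i/s)$.
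\end{rem}

\section{Proof of Theorem \ref{Thm2}}\label{section Mukai}
Let $\Omega$ be a symplectic form on $S$ and $\sigma$ the induced form on $M_S(v)$. We first express $\|\omega_t\|$ in terms of curves. Let $D_t\in|L|$ be the smooth curve corresponding to $t\cdot a$, and let $\Dcal$ be the total space of this family with its map $\pi\colon\Dcal\to S$. The equation
\[ \pi^*\Omega=dt\wedge\omega'_t \]
defines a holomorphic one-form $\omega'_t$ on each $D_t$. It is the contraction of $\Omega$ with the normal vector field of the family.

\begin{lem}\label{curves}
We have $\|\omega_t\|^2\lesssim\int_{D_t}\sqrt{-1}\,\omega'_t\wedge\overline{\omega'_t}$, with a constant independent of $t$.
\end{lem}
\begin{proof}
The fiber $F_t$ is a torsor under $\Pic^0(D_t)$. The form $\sigma$ pairs $T_{D_t}|L|=H^0(\Ocal_{D_t}(D_t))$ with the tangent space $H^1(\Ocal_{D_t})$ of $F_t$. Up to a universal constant, this pairing is Serre duality combined with the isomorphism $\Ocal_{D_t}(D_t)\cong\omega_{D_t}$ given by $\Omega$, see \cite{Beau} and \cite[\S8]{DM}. So $\omega_t$ corresponds to a fixed multiple of $\omega'_t$ under $H^0(\Omega^1_{F_t})\cong H^0(\omega_{D_t})$.

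If $\kappa$ is replaced by the theta class $\Theta$, the two sides of the claimed inequality are proportional by Poincar\'e's formula. Both $[\kappa|_{F_t}]$ and $\Theta$ are represented by positive definite Hermitian forms on $H^1(\Ocal_{D_t})$. The eigenvalues of one relative to the other are determined by the intersection numbers $\kappa^i\Theta^{\ell-i}$, which do not depend on $t$. The two norms are therefore uniformly equivalent.
\end{proof}

\begin{proof}[Proof of (i)]
Let $s_D\in H^0(S,L)$ be an equation of $D$ and choose a complement $\C^\ell$ of $\C s_D$. We use the chart $a\mapsto V(s_D+a)$ with all weights equal to one. Then $D_t$ is a fiber of the meromorphic function $t=-s_D/a$, and $\pi$ is an open embedding away from the base locus of this pencil. Fix a Hermitian metric on $L$. Lemma \ref{curves} and Fubini's theorem give
\[ \int_{0<|t|<\delta}|t|^{-2b}\|\omega_t\|^2\,d\lambda(t)\ \lesssim\ \int_S\Big|\frac{a}{s_D}\Big|^{2b}\,\Omega\wedge\overline\Omega\ \lesssim\ \int_S|s_D|^{-2b}\,\Omega\wedge\overline\Omega . \]
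The last integral is finite for $0<b<\lct(S,D)$, by the analytic description of the log canonical threshold \cite[\S8]{Ko}. Hence $\beta=\lct(S,D)$ is admissible. As $df(z)$ has rank $\ell-c$, Corollary \ref{bound} applies with $|\Lambda|=\ell-c$ and gives $m\leq\lct(S,D)^{-c}$. The lower bound is Lemma \ref{lower}.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $s$ be an equation of $C$. For $j\geq1$ we have $H^1(S,\Ocal_S((j-1)C))=0$. So we can choose a subspace $A_j\subset H^0(S,\Ocal_S(jC))$ that restricts isomorphically to $H^0(C,\omega_C^j)$. Then
\[ (a_1,\ldots,a_n)\longmapsto V(s^n+a_1s^{n-1}+\ldots+a_n) \]
identifies $\bigoplus_{j=1}^nA_j$ with an affine chart of $|nC|$ centered at $nC$. We give $A_j$ the weight $j$.

To bound $\|\omega_t\|$ we use the deformation to the normal cone, as in \cite{DEL}. Let
\[ \Scal=\{(x,y,t)\ |\ x\in S,\ y\in\Ocal_S(C)|_x,\ t\in\C,\ s(x)=ty\}. \]
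This is smooth over $\C$. The fiber over $t\neq0$ is $S$, and the fiber over $0$ is the total space of $\omega_C$. The divisor
\[ \Dcal=\{y^n+a_1(x)y^{n-1}+\ldots+a_n(x)=0\}\subset\Scal \]
is proper over $\C$, because its equation is monic. Its fiber over $t\neq0$ is $D_t$. Its fiber over $0$ is the spectral curve defined by $a|_C$, which is smooth for general $a$ \cite{BNR}. Thus $\Dcal$ is smooth and proper over a disc around $0$, and $\pi\colon\Dcal\to S$ is holomorphic there. Consequently, the forms $\omega'_t$ extend holomorphically across $t=0$.

By Lemma \ref{curves}, $\|\omega_t\|$ is bounded, so $\beta=1$ is admissible. Corollary \ref{bound} with $\Lambda=\emptyset$ gives
\[ m\leq\prod_{j=1}^nj^{\,\dim A_j}=\prod_{j=2}^nj^{(2j-1)(g-1)} . \qedhere \]
\end{proof}

\begin{thebibliography}{99}
\bibitem{BF} D.~Z.~Bai and D.~Fang, \emph{Non-reduced components of global nilpotent cones}, arXiv:2604.01331.
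\bibitem{Beau} A.~Beauville, \emph{Syst\`emes hamiltoniens compl\`etement int\'egrables associ\'es aux surfaces K3}, Sympos. Math. XXXII, Academic Press, 1991.
\bibitem{BNR} A.~Beauville, M.~S.~Narasimhan and S.~Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. 398 (1989).
\bibitem{BD} A.~Beilinson and V.~Drinfeld, \emph{Quantization of Hitchin's integrable system and Hecke eigensheaves}, preprint.
\bibitem{DEL} R.~Donagi, L.~Ein and R.~Lazarsfeld, \emph{Nilpotent cones and sheaves on K3 surfaces}, Contemp. Math. 207 (1997).
\bibitem{DM} R.~Donagi and E.~Markman, \emph{Spectral covers, algebraically completely integrable, Hamiltonian systems, and moduli of bundles}, Lecture Notes in Math. 1620, Springer, 1996.
\bibitem{DP} R.~Donagi and T.~Pantev, \emph{Langlands duality for Hitchin systems}, Invent. Math. 189 (2012).
\bibitem{Fa} G.~Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. 2 (1993).
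\bibitem{Fu} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.
\bibitem{Gi} V.~Ginzburg, \emph{The global nilpotent variety is Lagrangian}, Duke Math. J. 109 (2001).
\bibitem{HH} T.~Hausel and N.~Hitchin, \emph{Very stable Higgs bundles, equivariant multiplicity and mirror symmetry}, Invent. Math. 228 (2022).
\bibitem{He} I.~Hellmann, \emph{The nilpotent cone in the Mukai system for rank 2 and genus 2}, arXiv preprint, 2019.
\bibitem{Hi87} N.~Hitchin, \emph{Stable bundles and integrable systems}, Duke Math. J. 54 (1987).
\bibitem{Hi19} N.~Hitchin, \emph{Critical loci for Higgs bundles}, Comm. Math. Phys. 366 (2019).
\bibitem{HS} C.~Huneke and I.~Swanson, \emph{Integral closure of ideals, rings, and modules}, Cambridge University Press, 2006.
\bibitem{Ko} J.~Koll\'ar, \emph{Singularities of pairs}, Proc. Sympos. Pure Math. 62, Part 1 (1997).
\bibitem{La} G.~Laumon, \emph{Un analogue global du c\^one nilpotent}, Duke Math. J. 57 (1988).
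\bibitem{LT} M.~Lejeune-Jalabert and B.~Teissier, \emph{Cl\^oture int\'egrale des id\'eaux et \'equisingularit\'e}, Ann. Fac. Sci. Toulouse Math. 17 (2008).
\bibitem{Ma} D.~Matsushita, \emph{Equidimensionality of Lagrangian fibrations on holomorphic symplectic manifolds}, Math. Res. Lett. 7 (2000).
\bibitem{MZ} A.~Minets and F.~\v{Z}ivanovi\'c, \emph{Equivariant multiplicities and mirror symmetry for Hilbert schemes}, arXiv:2602.14897.
\bibitem{Mu} S.~Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. 77 (1984).
\bibitem{Ra} S.~Rayan, \emph{A proof of the Gaitsgory--Raskin characteristic cycle identity in geometric Langlands for central quotients of $\mathrm{SL}_n$}, arXiv:2612.51055.
\end{thebibliography}

\end{document}
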